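\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand*{\cbb}{\mathbb C}
\newcommand*{\D}{\mathrm d}
\newcommand*{\dcal}{\mathcal D}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\iis}[2]{\langle\!\langle#1,#2\rangle\!\rangle}
\newcommand*{\pcal}{\mathcal P}
\newcommand*{\scal}{\mathcal S}
\newcommand*{\sfr}{\mathfrak S}
\newcommand*{\xfr}{\mathfrak X}

\begin{document}
\title{Positive definite extensions by least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 43A35, 44A60; Secondary 15A83}
\keywords{Positive definite mapping, completely f-positive mapping,
semiperfect $*$-semigroup, matrix completion, least squares}

\begin{abstract}
We give a short self-contained proof of the theorem of Cicho\'n,
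Stochel and Szafraniec which tells when a form-valued mapping on a
symmetric subset of a $*$-semigroup has a positive definite extension.
On each finite section the missing values are fitted by least squares,
and the hypothesis, applied to the residual of the fit, forces the
residual to vanish. No extension or separation theorem is used.
\end{abstract}
\maketitle

\subsection*{Introduction}
Since the work of Sz.-Nagy \cite{sz-n}, positive definite mappings on
$*$-semigroups have served as a common language for dilations and
moment problems. Incomplete data then become a mapping defined on a
part of the semigroup, and one asks for a positive definite extension.
For groups the question goes back to Kre\u{\i}n \cite{krein}. Its link
with sums of squares appears in Rudin's paper \cite{rud} and has
recently been recast in terms of operator systems \cite{klts}.

For $*$-semigroups, Cicho\'n, Stochel and Szafraniec
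\cite[Theorem 14]{css} proved\footnote{\;Results of \cite{css} are
numbered as in the arXiv version.} that, under operator
semiperfectness, extendibility is equivalent to each of three
conditions: an integral representation, complete positivity, and
complete f-positivity. The last one tests the data on matrix sums of
squares only. Their results on truncated moment problems, subnormality
and unitary power dilations rest on this theorem and its scalar variant.

The difficulty is to get from complete f-positivity to an extension. In
\cite{css} this is reduced to a criterion of Stochel and
Szafraniec\footnote{\;We rely on the restatement of this criterion in
\cite[Lemma 13]{css} and have not consulted its original proof.}
\cite[Theorem 1]{st-sz2}, which has its origin in \cite{st-sz1}. The
standard tool for criteria of this kind is M.~Riesz's theorem on
extending a positive functional from a cofinal subspace or, for forms,
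Powers' version \cite[Theorem 3.7]{pow} of Arveson's extension theorem
\cite{arv}; see \cite[Theorem 11.1.5]{sch} and
\cite[Proposition 4]{c-z}.

The idea of the present paper is to find the missing values directly.
On a finite section, choose them so that the matrix $H$ of the extension
is as close as possible to a nonnegative matrix $P$. Minimality makes
the residual $R=P-H$ the matrix of a sum of squares which involves the
given data only. The hypothesis says that the value of the data on this
sum of squares is nonnegative, while minimality says that it is at most
$-\|R\|^2$. So $R=0$, and a pointwise limit finishes the construction
(Lemma \ref{fit}).

Both ingredients are classical. A least squares residual is used in this
way in elementary proofs of Farkas' lemma, for instance by Dax
\cite{dax}, and the limit over finite sections is familiar from the
textbook proof of Arveson's theorem \cite[Theorem 7.5]{pau}. For finite
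matrices the statement of Lemma \ref{fit} is an instance of the known
duality for positive completions (cf.\ \cite{pps}). Our contribution is
the observation that these two devices suffice for the whole of
\cite[Theorems 14 and 15]{css}, which are Theorems \ref{main} and
\ref{scalar} below. The criterion of Stochel and Szafraniec is not used;
it comes out as Corollary \ref{noncomm}.

\section*{\sc General criteria}
Forms and inner products are linear in the first variable. For complex
matrices indexed by the same finite set we put
$\is AB=\sum_{a,b}A_{a,b}\overline{B_{a,b}}$ and $\|A\|^2=\is AA$. The
number $\is AB$ is real if $A$ and $B$ are Hermitian. We call $A$
\emph{nonnegative}, and write $A\Ge0$, if
$\sum_{a,b}A_{a,b}\xi_a\bar\xi_b\Ge0$ for all scalars $\xi_a$.
Equivalently, $A$ is a Gram matrix $[\is{x_a}{x_b}]$ of vectors in some
$\cbb^n\subset\ell^2$. Thus a nonnegative matrix is Hermitian, its
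entrywise conjugate is nonnegative, and
\begin{equation}\label{psd}
|A_{a,b}|^2\Le A_{a,a}A_{b,b},\qquad
\sum_{a,b}A_{a,b}B_{a,b}\Ge0\qquad\text{whenever } A,B\Ge0 .
\end{equation}

\subsection{Completing labelled matrices}
Let $\varGamma$ be a nonempty set and let $\varOmega$ be a set of
\emph{labels} with an involution $\omega\mapsto\omega^*$. Suppose that
$(a,b)\mapsto a\circ b$ maps $\varGamma\times\varGamma$ onto
$\varOmega$ and that $(a\circ b)^*=b\circ a$. We think of $a\circ b$ as
the label of the position $(a,b)$ in a matrix; Hankel matrices, for
example, correspond to $a\circ b=a+b$. Fix a set
$\varOmega_0\subset\varOmega$ which is invariant under the involution
and contains all the diagonal labels $a\circ a$. Labels outside
$\varOmega_0$ are called \emph{free}. A matrix indexed by a finite
subset of $\varGamma$ is \emph{balanced} if, for every free label, its
entries with that label add up to zero.

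\begin{lem}\label{fit}
Let $\varphi\colon\varOmega_0\to\cbb$ be such that
\begin{enumerate}
\item[(a)] $\varphi(\omega^*)=\overline{\varphi(\omega)}$ for all
$\omega\in\varOmega_0$,
\item[(b)] $\sum_{a\circ b\in\varOmega_0}\varphi(a\circ b)\,G_{a,b}\Ge0$
for every balanced matrix $G\Ge0$.
\end{enumerate}
Then $\varphi$ has an extension $\psi\colon\varOmega\to\cbb$ such that
$[\psi(a\circ b)]_{a,b\in F}\Ge0$ for every finite $F\subset\varGamma$.
\end{lem}

\begin{proof}
Fix a finite $F\subset\varGamma$. Minimize $\|P-H\|$ over all $P\Ge0$
and all matrices $H=[\psi(a\circ b)]_{a,b\in F}$, where $\psi$ is an
arbitrary extension of $\varphi$. Both sets of matrices are closed. All
the $H$'s have the same diagonal, so along a minimizing sequence the
diagonal of $P$ is bounded; hence so is $P$, by \eqref{psd}, and then so
is $H$. The minimum is therefore attained. Take a minimizing pair and
put $R=P-H$.

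\emph{Varying $H$.} If a free label $\omega$ occurs in $F\times F$, then
$z=\psi(\omega)$ minimizes $\sum_{a\circ b=\omega}|P_{a,b}-z|^2$, so it
is the arithmetic mean of these $P_{a,b}$. Thus $R$ is balanced. Since
$P$ is Hermitian, the means belonging to $\omega$ and $\omega^*$ are
conjugate. Together with (a), this shows that $H$ and $R$ are Hermitian.

\emph{Varying $P$.} If $Q\Ge0$ and $0<t<1$, then
$\|R+t(Q-P)\|\Ge\|R\|$. Squaring and letting $t\to0$ gives
$\is R{Q-P}\Ge0$. The choice $Q=P+[\bar\xi_a\xi_b]$ shows that $R\Ge0$,
and the choice $Q=0$ that $\is RP\Le0$.

Now apply (b) to $G=[\overline{R_{a,b}}]$. As $R$ is balanced, the free
labels contribute nothing to $\is HR$, so (b) reads $\is HR\Ge0$. Hence
\[
\|R\|^2=\is RP-\is RH\Le0,
\]
that is, $H=P\Ge0$. Denote the extension so found by $\psi_F$.

Direct the finite sets $F$ by inclusion. By Tychonoff's theorem, a
subnet of $\{\psi_F\}$ converges pointwise to some
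$\psi\colon\varOmega\to\cbb\cup\{\infty\}$. The limit is finite
everywhere, because \eqref{psd} gives
$|\psi_F(a\circ b)|^2\Le\varphi(a\circ a)\varphi(b\circ b)$ as soon as
$a,b\in F$. It extends $\varphi$, and each of its finite matrices is a
limit of nonnegative ones.
\end{proof}

\subsection{Notions of positivity}
This section only recalls the terminology of \cite{css}. Let $\sfr$ be a
commutative $*$-semigroup with unit $\varepsilon$, let $\dcal$ be a
complex linear space, and let $\scal(\dcal)$ be the space of
sesquilinear forms on $\dcal$. A mapping
$\varPsi\colon\sfr\to\scal(\dcal)$ is \emph{positive definite} if
$\sum_{k,l}\varPsi(s_l^*s_k)(h_k,h_l)\Ge0$ for all finite sequences
$s_k\in\sfr$ and $h_k\in\dcal$.

Let $\xfr$ be the set of \emph{characters} of $\sfr$, that is, of
multiplicative functions $\chi\colon\sfr\to\cbb$ with
$\chi(\varepsilon)=1$ and $\chi(s^*)=\overline{\chi(s)}$. Put
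$\hat s(\chi)=\chi(s)$, and let $\mathsf M$ be the $\sigma$-algebra on
$\xfr$ generated by the functions $\hat s$. A \emph{semispectral
measure} is a mapping $\mu\colon\mathsf M\to\scal(\dcal)$ for which
every $\mu(\cdot)(h,h)$ is a finite positive measure. By polarization
every $\mu(\cdot)(g,h)$ is then a complex measure. Integrals against
$\mu$ are taken for each pair $(g,h)$ separately, and writing one
includes the assertion that the integrand is summable. The semigroup is
\emph{operator semiperfect} if, for every $\dcal$, each positive
definite $\varPsi$ has the form $\varPsi(s)=\int_\xfr\hat s\,\D\mu$ with
a semispectral measure $\mu$. It is \emph{semiperfect} if this is so for
$\dcal=\cbb$, where forms are identified with numbers.

A set $Y\subset\xfr$ is \emph{determining} if the functions
$\hat s|_Y$, $s\in\sfr$, are linearly independent; in that case $\xfr$
is determining too. For $T\subset\sfr$, let $\pcal_T(Y)$ be the linear
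span of $\{\hat s|_Y\colon s\in T\}$. Let $\pcal(Y,\ell^2)$ consist of
the functions $p(\chi)=\sum_s\chi(s)\lambda(s)$ on $Y$ whose
\emph{coefficients} $\lambda\colon\sfr\to\ell^2$ have finite support. If
$p_1,\dots,p_m$ have coefficients $\lambda_1,\dots,\lambda_m$, then
their pointwise inner products $\iis{p_k}{p_l}$ are given by
\begin{equation}\label{gram}
\iis{p_k}{p_l}(\chi)=\sum_{u\in\sfr}c_{k,l}(u)\chi(u),\qquad
c_{k,l}(u)=\sum_{t^*s=u}\is{\lambda_k(s)}{\lambda_l(t)}.
\end{equation}

If $Y$ is determining, a mapping $\varPhi\colon T\to\scal(\dcal)$
induces the linear mapping $\varLambda_{\varPhi,Y}$ on $\pcal_T(Y)$
which sends $\hat s|_Y$ to $\varPhi(s)$. We write $\varLambda_\varPhi$
for $\varLambda_{\varPhi,\xfr}$. For a square matrix $w=[w_{k,l}]$ of
any size $m$ with entries in $\pcal_T(Y)$, consider the inequality
\begin{equation}\label{cp}
\sum_{k,l=1}^m\varLambda_{\varPhi,Y}(w_{k,l})(h_k,h_l)\Ge0,\qquad
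h_1,\dots,h_m\in\dcal.
\end{equation}
The mapping $\varLambda_{\varPhi,Y}$ is \emph{completely positive} if
\eqref{cp} holds for all such $w$ which are nonnegative at every point
of $Y$. It is \emph{completely f-positive} if \eqref{cp} holds for all
such $w$ which have the form $[\iis{p_k}{p_l}]$ with
$p_1,\dots,p_m\in\pcal(Y,\ell^2)$.

\subsection{Extendibility}
In \cite{css} the set $T$ is symmetric and contains every Hermitian
element of $\sfr$. We need only the following consequence of that
assumption:
\begin{equation}\label{T}
u^*\in T\ \text{ for all } u\in T,\qquad
s^*s\in T\ \text{ for all } s\in\sfr.
\end{equation}
In particular, $\varepsilon\in T$.

\begin{thm}[Cicho\'n, Stochel, Szafraniec]\label{main}
Let $\sfr$ be operator semiperfect, let $T\subset\sfr$ satisfy
\eqref{T}, and let $Y\subset\xfr$ be determining. For any complex linear
space $\dcal$ and any $\varPhi\colon T\to\scal(\dcal)$, the following
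are equivalent{\em :}
\begin{enumerate}
\item[(i)] $\varPhi$ has a positive definite extension
$\varPsi\colon\sfr\to\scal(\dcal)$,
\item[(ii)] there is a semispectral measure $\mu$ on $\mathsf M$ with
$\varPhi(s)=\int_\xfr\hat s\,\D\mu$ for $s\in T$,
\item[(iii)] $\varLambda_\varPhi$ is completely positive,
\item[(iv)] $\varLambda_{\varPhi,Y}$ is completely f-positive.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) This is the definition of operator semiperfectness.

(ii)$\Rightarrow$(iii) Let $w$ be a pointwise nonnegative $m\times m$
matrix over $\pcal_T(\xfr)$, let $h_1,\dots,h_m\in\dcal$, and put
$\mu_{k,l}=\mu(\cdot)(h_k,h_l)$. Then $[\mu_{k,l}(\sigma)]\Ge0$ for all
$\sigma\in\mathsf M$. Given $\delta>0$, partition $\cbb^{m\times m}$
into countably many Borel sets of diameter at most $\delta$. Let
$\sigma_n$ be their nonempty preimages under $w$, and pick
$\chi_n\in\sigma_n$. The sum in \eqref{cp} equals
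$\sum_{k,l}\int w_{k,l}\,\D\mu_{k,l}$, so it differs by at most
$\delta\sum_{k,l}|\mu_{k,l}|(\xfr)$ from the Riemann sum
\[
\sum_n\sum_{k,l}w_{k,l}(\chi_n)\,\mu_{k,l}(\sigma_n).
\]
This series converges because each $w_{k,l}$ is summable, and its terms
are nonnegative by \eqref{psd}. Let $\delta\to0$.

(iii)$\Rightarrow$(iv) Suppose that $w=[\iis{p_k}{p_l}]$ has entries in
$\pcal_T(Y)$. Since $Y$ is determining, the $c_{k,l}$ of \eqref{gram}
vanish off $T$. Extend the $p_k$ to $\xfr$, keeping their coefficients.
Their Gram matrix is pointwise nonnegative and has entries in
$\pcal_T(\xfr)$, with the same $c_{k,l}$. So (iii) gives \eqref{cp}.

(iv)$\Rightarrow$(i) We may assume that $\dcal\ne\{0\}$. Choose a Hamel
basis $E$ of $\dcal$ and put
\begin{gather*}
\varGamma=\sfr\times E,\qquad \varOmega=\sfr\times E\times E,\qquad
\varOmega_0=T\times E\times E,\\
(s,e)\circ(t,f)=(t^*s,e,f),\qquad (u,e,f)^*=(u^*,f,e),\\
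\varphi(u,e,f)=\varPhi(u)(e,f).
\end{gather*}
By \eqref{T} and the equality $(u,e,f)=(u,e)\circ(\varepsilon,f)$, we
are in the setting of Lemma \ref{fit}. We check its two hypotheses.

(a) For $u\in T$ take $p_1=\hat u\,x$ and $p_2=x$, where $x\in\ell^2$ is
a unit vector. All the $\iis{p_k}{p_l}$ lie in $\pcal_T(Y)$, by
\eqref{T}. So \eqref{cp}, with $h_1=\xi_1e$ and $h_2=\xi_2f$, shows that
\[
\begin{bmatrix}
\varphi(u^*u,e,e)&\varphi(u,e,f)\\
\varphi(u^*,f,e)&\varphi(\varepsilon,f,f)
\end{bmatrix}
\]
is nonnegative, hence Hermitian.

(b) Let $G=[\is{x_a}{x_b}]_{a,b\in F}$ be balanced, and let
$e_1,\dots,e_m$ be the distinct basis vectors which occur in $F$. Define
$p_k$ by the coefficients $\lambda_k(s)=x_{(s,e_k)}$, where $x_a=0$ for
$a\notin F$. Then $c_{k,l}(u)$ is the sum of the entries of $G$ labelled
$(u,e_k,e_l)$, so it vanishes for $u\notin T$. Hence \eqref{cp} applies,
and with $h_k=e_k$ it reads
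\[
0\Le\sum_{k,l}\sum_{u\in T}\varphi(u,e_k,e_l)\,c_{k,l}(u)
=\sum_{a\circ b\in\varOmega_0}\varphi(a\circ b)\,G_{a,b}.
\]

Let $\psi$ be given by Lemma \ref{fit}, and let $\varPsi(u)$ be the form
determined by $\varPsi(u)(e,f)=\psi(u,e,f)$ for $e,f\in E$. Then
$\varPsi$ extends $\varPhi$. Given finitely many $s_k\in\sfr$ and
$h_k=\sum_e h_{k,e}\,e\in\dcal$, put
$\xi_{(s,e)}=\sum_{k\colon s_k=s}h_{k,e}$. Then
\[
\sum_{k,l}\varPsi(s_l^*s_k)(h_k,h_l)
=\sum_{a,b}\psi(a\circ b)\,\xi_a\bar\xi_b\Ge0. \qedhere
\]
\end{proof}

The scalar variant assumes less about $\sfr$ and involves no matrices.

\begin{thm}[Cicho\'n, Stochel, Szafraniec]\label{scalar}
Let $\sfr$ be semiperfect, let $T\subset\sfr$ satisfy \eqref{T}, and let
$Y\subset\xfr$ be determining. For any $\varphi\colon T\to\cbb$, the
following are equivalent{\em :}
\begin{enumerate}
\item[(i)] $\varphi$ has a positive definite extension to $\sfr$,
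\item[(ii)] there is a positive measure $\mu$ on $\mathsf M$ with
$\varphi(s)=\int_\xfr\hat s\,\D\mu$ for $s\in T$,
\item[(iii)] $\varLambda_\varphi(w)\Ge0$ for each $w\in\pcal_T(\xfr)$
which is nonnegative on $\xfr$,
\item[(iv)] $\varLambda_{\varphi,Y}(w)\Ge0$ for each $w\in\pcal_T(Y)$ of
the form $\sum_{j=1}^n|q_j|^2$ with $q_1,\dots,q_n\in\pcal_\sfr(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Semiperfectness gives (i)$\Rightarrow$(ii), integration gives
(ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is proved as above
with $m=1$. For (iv)$\Rightarrow$(i) take $\dcal=\cbb$ and $E=\{1\}$.
The verification of (b) then uses a single function $p_1$, with values
in some $\cbb^n$, so the present condition (iv) covers it. To get (a),
apply (iv) to $|\hat u\pm z|^2$, where $u\in T$ and $z\in\cbb$, and
subtract. It follows that $\bar z\varphi(u)+z\varphi(u^*)$ is real for
every $z$, whence $\varphi(u^*)=\overline{\varphi(u)}$.
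\end{proof}

\section*{\sc Applications}
\subsection{Arbitrary $*$-semigroups}
The definition of positive definiteness makes sense without
commutativity, and so do the numbers $c_{k,l}(u)$ of \eqref{gram}. This
yields the criterion of \cite{st-sz2} in the form used in
\cite[Lemma 13]{css}.

\begin{cor}\label{noncomm}
Let $\sfr$ be any unital $*$-semigroup and let $T\subset\sfr$ satisfy
\eqref{T}. A mapping $\varPhi\colon T\to\scal(\dcal)$ has a positive
definite extension to $\sfr$ if and only if
\[
\sum_{k,l=1}^m\sum_{u\in T}c_{k,l}(u)\,\varPhi(u)(h_k,h_l)\Ge0
\]
for all $m\Ge1$, all $h_1,\dots,h_m\in\dcal$ and all finitely supported
$\lambda_1,\dots,\lambda_m\colon\sfr\to\ell^2$ for which every $c_{k,l}$
vanishes off $T$.
\end{cor}

\begin{proof}
The proof of (iv)$\Rightarrow$(i) in Theorem \ref{main} uses only this
inequality and never interchanges two factors, so the condition is
sufficient. Conversely, if $\varPsi$ is a positive definite extension,
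then the sum equals
$\sum_{k,l,s,t}\is{\lambda_k(s)}{\lambda_l(t)}\,\varPsi(t^*s)(h_k,h_l)$.
This is nonnegative by \eqref{psd}, applied to matrices indexed by the
pairs $(k,s)$.
\end{proof}

\subsection{Concluding remarks}
The shortest other route to (iv)$\Rightarrow$(i) known to us is to apply
M.~Riesz's theorem directly. It requires the same two verifications (a)
and (b). Beyond them, one forms the tensor product of the semigroup
algebra with $\dcal$ and its conjugate space, orders the Hermitian part
by a cone of squares, proves that the subspace belonging to $T$ is
cofinal, invokes the extension theorem, and complexifies. Lemma
\ref{fit} replaces all these steps, including the proof of the extension
theorem. In (ii)$\Rightarrow$(iii), a Riemann sum replaces the
Radon--Nikodym densities, the exceptional null set and the matrix square
roots of \cite[Lemma 12]{css}. The axiom of choice is still present, in
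the Hamel basis and in Tychonoff's theorem. If $\sfr$ and $E$ are
countable, a diagonal subsequence does instead of the latter.

The proof also shows what each half of \eqref{T} is for. Symmetry makes
the best fit Hermitian. The elements $s^*s$ fix the diagonal, which
keeps both the minimizing sequence and the net $\{\psi_F\}$ bounded.
Without them the minimum need not exist: the matrices
$\left[\begin{smallmatrix}0&1\\1&y\end{smallmatrix}\right]$ approach the
nonnegative cone as $y\to\infty$, but none of them belongs to it.

Finally, the minimizing pair can be computed. By a theorem of Cheney and
Goldstein \cite{c-g}, if the distance between two closed convex subsets
of a Euclidean space is attained, then alternating projections converge
to a pair attaining it. Here, with (a) in force and starting from the
zero matrix, one alternates two operations. The first restores the given
entries and averages the entries carrying each free label. The second
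replaces the negative eigenvalues by zero. (Such iterations are well
known for Toeplitz matrices, cf.\ \cite{gfs}.) In the limit either
$R=0$ and the section is completed, or $R\ne0$ and the matrix
$[\overline{R_{a,b}}]$ exhibits a sum of squares on which complete
f-positivity fails.

\end{document}
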